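\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\err}{Err}
\newcommand{\pardeg}{\deg_{\mathrm{par}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Lyapunov exponents and Jensen's formula]{Lyapunov exponents, holomorphic subbundles and Jensen's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costantini showed that the sum of the first $k$ Lyapunov exponents of a flat bundle over a hyperbolic curve is at least the normalized degree of a rank $k$ holomorphic subbundle plus the asymptotic degree of its developing map. He also showed that equality holds if the curve is compact and the $k$-th exterior power is irreducible. We give one short proof of both statements, with no local analysis of the zeros that are being counted. The proof yields an exact formula for every flat bundle with non-expanding cusp monodromy. In particular the equality holds over non-compact curves too.
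\end{abstract}

\maketitle

\section{Introduction}

The Lyapunov exponents of a flat bundle over a hyperbolic curve measure how fast flat sections grow along a typical geodesic. Their definition is dynamical, but they are constrained by the holomorphic geometry of the bundle. For the Hodge bundle over a Teichm\"uller curve, the sum of the positive exponents is a normalized degree, by a formula that goes back to Kontsevich and Forni (see \cite{For02,EKZ14}). For a general flat bundle, Eskin, Kontsevich, M\"oller and Zorich \cite{EKMZ18} proved that the normalized degree of any rank $k$ holomorphic subbundle is a lower bound for the sum of the first $k$ exponents. Costantini \cite{Cos20} improved this bound by an error term that counts how often the developing map of the subbundle meets a hyperplane.

Let $C$ be a hyperbolic Riemann surface of finite area and curvature $-4$, with compactification $\overline C$ and set of cusps $\Delta$. Let $\cV$ be a flat bundle over $C$ with non-expanding cusp monodromy, and let $h$ be an admissible metric on it. Let $\cE\subset\cV$ be a holomorphic subbundle of rank $k$, and let $\pardeg\Xi_h(\cE)$ be the parabolic degree of its metric extension. For $x$ in the universal cover $\HH$, the subbundle defines a holomorphic map $s_\cE\colon\HH\to\PP(\bigwedge^k\cV_x)$. The error term of $u\in\bigwedge^k\cV_x^\vee$ is
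\begin{equation}\label{eq:err}
\err^\cE(u)=\pi\lim_{T\to\infty}\frac1T\int_0^T\frac{\sharp\big(s_\cE^{-1}(\ker u)\cap D_t(x)\big)}{\vol(D_t)}\dd t,
\end{equation}
where $D_t(x)$ is the disc of radius $t$ about $x$. We prove the following.

\begin{theorem}\label{thm:intro}
For every $x$ and Lebesgue almost every $u$, the limit \eqref{eq:err} exists and
\[
\sum_{i=1}^k\lambda_i(\cV)\ \ge\ \frac{2\pardeg\Xi_h(\cE)}{\deg\Omega^1_{\overline C}(\log\Delta)}+\err^\cE(u).
\]
If $\bigwedge^k\cV$ is irreducible, then equality holds.
\end{theorem}

This contains the two main theorems of \cite{Cos20}, which give the inequality for almost every $x$ and the equality for compact $C$. Both parts follow from one identity, Theorem~\ref{thm:main}: the right hand side is the top exponent of the smallest flat subbundle of $\bigwedge^k\cV$ that contains $\det\cE$.

The proofs in \cite{Cos20} follow the covector $u$ from the centre of a large disc to its boundary, and evaluate it there on $\det\cE$. The Cauchy--Schwarz inequality then gives the lower bound. To obtain the equality one has to show that the evaluation loses little. This is done in \cite[Section 4.2]{Cos20} by Weierstrass preparation, a uniform treatment of colliding zeros, and estimates on the arcs of a circle that pass near a zero. These steps use the compactness of $C$.

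We go in the opposite direction, and transport a generator of $\det\cE$ from the boundary of the disc to the centre. The slow Oseledets subspace depends only on the endpoint of the geodesic, and a holomorphic curve meets a proper subspace of its span in a discrete set. So the generator almost always grows at the top rate. The covector $u$ then has to be compared only with one fixed norm, which costs a constant on average over $u$. Jensen's formula does the rest.

Related formulas have been obtained from Brownian motion and foliated harmonic measures. Deroin and Dujardin \cite{DD17} treat parabolic projective structures, which have rank two. In that case they also prove that the integrand of \eqref{eq:err} converges, a question we do not address. Daniel and Deroin \cite{DD19} treat compact K\"ahler manifolds, and Yu and Zhang \cite{YZ26} treat irreducible flat bundles over punctured curves. In these two papers the error term is defined by a harmonic measure rather than by a count of points. None of these results is used here.

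Several ingredients of our proof are borrowed. The computation of the degree term is that of \cite{For02,EKZ14,EKMZ18}, and the zeros enter through Jensen's formula as in \cite{Cos20}. The average over $u$ is the classical argument of Valiron and Ahlfors on exceptional values (see \cite{Nev70}), and a link with Nevanlinna theory was noted in \cite{DD17}. The dependence of Oseledets subspaces on endpoints is well known (see \cite{BGV10}). In rank two, Alvarez and Hussenot \cite[Section 4]{AH16} compare the Oseledets directions with a developing map. Averaging over the centre of the disc in order to apply mixing is Margulis's method of counting lattice points (see \cite{EM93}). Our contribution is to combine these ideas through the reversal of direction described above.

\subsection{Structure of the paper}
Section~\ref{sec:background} contains the standard facts needed to define the exponents and the parabolic degree. In Section~\ref{sec:main} we state the exact formula, deduce Theorem~\ref{thm:intro} from it, and prove it.

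\section{Exponents and degrees of parabolic flat bundles}\label{sec:background}

Write $C=\Gamma\backslash\HH$. In curvature $-4$, the circle of radius $t$ about the origin of the disc model has Euclidean radius $\tanh t$, and
\[
\vol(D_t)=\pi\sinh^2t,\qquad \vol(C)=\frac\pi2\deg\Omega^1_{\overline C}(\log\Delta).
\]
We put $\ddc=\frac i\pi\partial\overline\partial$, so that $\ddc\log|z|$ is the unit mass at $0$.

\subsection{Geodesic flow and Oseledets theorem}
Let $g_t$ be the geodesic flow and $\mu$ the Liouville probability measure on $T^1C$. The flow is mixing \cite{Hed39}: for $f\in L^1(\mu)$ and $\chi\in L^\infty(\mu)$,
\[
\int (f\circ g_t)\,\chi\dd\mu\longrightarrow\int f\dd\mu\int\chi\dd\mu\qquad(t\to\infty).
\]

Let $G_t$ be the parallel transport along $g_t$ in a flat bundle with a Hermitian metric, and assume that
\begin{equation}\label{eq:integrable}
F:=\log^+\|G_1\|+\log^+\|G_{-1}\|\in L^1(\mu).
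\end{equation}
Oseledets theorem \cite{Ose68} provides the exponents $\lambda_1\ge\lambda_2\ge\cdots$. We use the following part of it. For almost every $v\in T^1C$, the limit $\lim_{n\to\infty}\frac1n\log|G_nw|$ exists for each nonzero $w$ in the fibre over $v$. It equals $\lambda_1$ for $w$ outside a proper subspace $S(v)$, and it is smaller for $w\in S(v)$. We call such a $v$ \emph{regular}, and we call $S(v)$ its \emph{slow subspace}.

Condition \eqref{eq:integrable} passes to exterior powers and to flat subbundles. The top exponent of the $k$-th exterior power is $\lambda_1+\dots+\lambda_k$, and passing to a flat subbundle cannot increase the top exponent.

\subsection{Admissible metrics and parabolic degree}
If $C$ is compact, then any metric is admissible and this subsection reduces to the Chern--Weil formula.

Non-expanding cusp monodromy means that the monodromy around each cusp has all its eigenvalues on the unit circle. Let $q$ be a coordinate at a cusp. The metric extension $\Xi_h$ of a holomorphic bundle consists of the sections whose norm is $O(|q|^{-\eps})$ for all $\eps>0$. Such a section has weight at least $\alpha\in[0,1)$ if its norm is $O(|q|^{\alpha-\eps})$ for all $\eps>0$. This filters the fibre at the cusp. The parabolic degree is the degree plus the sum of the weights at all cusps, counted with multiplicity.

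An admissible metric $h$ on $\cV$ exists and satisfies \eqref{eq:integrable}, by \cite[Lemma 2.4 and Theorem 2.1]{EKMZ18}. We also use two properties that are immediate from the definition \cite[Definition 2.3]{EKMZ18}.
\begin{enumerate}
\item The curvature of $h$ is integrable over $C$.
\item The sheaf $\Xi_h(\cV)$ is a vector bundle. A generator of its determinant at a cusp has norm at least $|q|^{\beta+o(1)}$, where $\beta$ is the sum of the weights at that cusp.
\end{enumerate}

To speak of $\pardeg\Xi_h(\cE)$ presupposes that $\Xi_h(\cE)$ is a vector bundle. It is then a subbundle of $\Xi_h(\cV)$ with the induced filtration. We assume this throughout, and treat arbitrary $\cE$ in Remark~\ref{rem:infinite}. The next lemma is standard \cite[Section 6]{Sim90}, and we include its proof for completeness.

\begin{lem}\label{lem:CW}
The Chern form $c_1(\cE,h)$ is integrable over $C$, and its integral is $\pardeg\Xi_h(\cE)$.
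\end{lem}

\begin{proof}
Curvature decreases in holomorphic subbundles, so the positive part of $c_1(\cE,h)$ is integrable by (1). At a cusp, choose a frame $e_1,\dots,e_r$ of $\Xi_h(\cV)$ adapted to the filtration, with weights $\alpha_i$, such that $e_1,\dots,e_k$ is a frame of $\Xi_h(\cE)$. Put $\sigma=e_1\wedge\dots\wedge e_k$ and $\alpha=\alpha_1+\dots+\alpha_k$. By (2) and the inequalities
\[
\frac{|e_1\wedge\dots\wedge e_r|}{|e_{k+1}|\cdots|e_r|}\le|\sigma|\le|e_1|\cdots|e_k|,
\]
we have $|\sigma|=|q|^{\alpha+o(1)}$.

Let $a(\varrho)$ be the mean of $\log|\sigma|$ over $|q|=\varrho$. By Stokes' theorem, the integral of $c_1(\cE,h)$ outside the discs $|q|<\varrho$ is $\deg\Xi_h(\cE)$ plus the sum over the cusps of $\varrho a'(\varrho)$. The increments of $\varrho a'(\varrho)$ are integrals of $c_1(\cE,h)$ over annuli, so it has a limit in $[-\infty,\infty)$ as $\varrho\to0$. By l'H\^opital's rule this limit is $\lim a(\varrho)/\log\varrho=\alpha$.
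\end{proof}

\section{Main equality over curves of finite area}\label{sec:main}

Let $V$ be the space of flat sections of the pull-back of $\bigwedge^k\cV$ to $\HH$. It is identified with every fibre, so $h$ gives a norm $|\cdot|_z$ on $V$ for each $z\in\HH$. This family of norms is $\Gamma$-equivariant. The pull-back of $\det\cE$ is a trivial line bundle, so it has a holomorphic generator
\[
s\colon\HH\to V\setminus\{0\}.
\]
The set $s_\cE^{-1}(\ker u)$ is the zero set of the holomorphic function $u\circ s$.

The linear span $W\subset V$ of $s(\HH)$ is invariant under monodromy. It defines a flat subbundle $\cW\subset\bigwedge^k\cV$, the smallest one containing $\det\cE$. Put
\[
\lambda=\lambda_1(\cW),\qquad
\delta=\frac{\pi\pardeg\Xi_h(\cE)}{\vol(C)}=\frac{2\pardeg\Xi_h(\cE)}{\deg\Omega^1_{\overline C}(\log\Delta)}.
\]

\begin{thm}\label{thm:main}
For Lebesgue almost every $u\in V^\vee$ and every $x\in\HH$ with $u(s(x))\neq0$, the limit \eqref{eq:err} exists and
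\[
\lambda=\delta+\err^\cE(u).
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
For a given $x$, the condition $u(s(x))\ne0$ excludes only a hyperplane. We have $\lambda\le\lambda_1(\bigwedge^k\cV)=\sum_{i=1}^k\lambda_i(\cV)$. If $\bigwedge^k\cV$ is irreducible, then it coincides with $\cW$ and this is an equality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $v\in T^1\HH$, let $v(t)\in\HH$ be the base point of $g_tv$. For a disc $B\subset\HH$ of finite radius, let $\mu_B$ be the normalized Liouville measure on $T^1B$. Its image in $T^1C$ has bounded density with respect to $\mu$. For a function $\varphi$ on $\HH$ put
\[
M_t\varphi=M_t^B\varphi=\int\varphi(v(t))\dd\mu_B(v).
\]
This is the mean of $\varphi$ over the circle $\partial D_t(y)$, averaged over the centres $y\in B$.

Suppose that $\varphi$ is smooth, or that $\varphi=\log|f|$ with $f\not\equiv0$ holomorphic, and let $\nu=\ddc\varphi$. Write $\overline\nu(t)$ for the mean of $\nu(D_t(y))$ over $y\in B$. Jensen's formula, averaged over $y$, reads
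\begin{equation}\label{eq:jensen}
M_T\varphi-M_0\varphi=\int_0^T\overline\nu(t)\dd\log\tanh t
=\pi\int_0^T\frac{\overline\nu(t)}{\vol(D_t)}\tanh t\dd t.
\end{equation}

We will apply this to $\log|u\circ s|$. Fix a point $o\in\HH$ and write
\begin{equation}\label{eq:split}
\log|u(s(z))|=\underbrace{\log\frac{|s(z)|_o}{|s(z)|_z}}_{\ell(z)}
+\underbrace{\vphantom{\frac{|s|_o}{|s|_z}}\log|s(z)|_z}_{\psi(z)}
-\underbrace{\log\frac{|s(z)|_o}{|u(s(z))|}}_{m_u(z)}.
\end{equation}
The next three lemmas show that these terms grow at the rates $\lambda$, $-\delta$ and $0$.

\begin{lem}\label{lem:lyap}
For every $B$ we have $\frac1nM_n\ell\to\lambda$ as the integer $n$ tends to infinity.
\end{lem}

\begin{proof}
The function
\[
f_n(v)=\log\frac{|s(v(0))|_{v(n)}}{|s(v(0))|_{v(0)}}
\]
measures the growth of the line $\det\cE$ under $G_n$. It is $\Gamma$-invariant, so it descends to $T^1C$. We claim that $f_n/n\to\lambda$ almost everywhere.

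Let $\Omega\subset T^1\HH$ be the set of $v$ that are regular for $\cW$ and such that $v(n)$ returns infinitely often to some compact subset of $C$. It has full measure by Poincar\'e recurrence. Suppose that $v,v'\in\Omega$ point to the same $\xi\in\partial\HH$. Then $v(n)$ and $v'(n)$ stay at bounded distance, so the norms $|\cdot|_{v(n)}$ and $|\cdot|_{v'(n)}$ are uniformly equivalent along the return times of $v$. Hence $v$ and $v'$ have the same slow subspace, which we denote by $S_\xi\subsetneq W$.

Since $s$ is holomorphic and its image spans $W$, the set $s^{-1}(S_\xi)$ is discrete. In the coordinates $(v(0),\xi)\in\HH\times\partial\HH$, the Liouville measure is equivalent to the product of the Lebesgue measures. By Fubini's theorem, $s(v(0))\notin S_\xi$ for almost every $v$, which proves the claim.

With $F$ as in \eqref{eq:integrable} for $\cW$, we have $|f_n|\le\sum_{j=0}^nF\circ g_j$. So the functions $f_n/n$ are uniformly integrable, and they converge to $\lambda$ in $L^1(\mu)$. The map $v\mapsto-g_nv$ preserves $\mu$ and exchanges $v(0)$ with $v(n)$. Therefore
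\[
\frac1nf_n(-g_nv)=\frac1n\log\frac{|s(v(n))|_{v(0)}}{|s(v(n))|_{v(n)}}\longrightarrow\lambda\quad\text{in }L^1(\mu).
\]
Integrate this against $\mu_B$. For $v(0)\in B$, replacing $|\cdot|_{v(0)}$ by $|\cdot|_o$ changes the logarithm by a bounded amount and turns it into $\ell(v(n))$.
\end{proof}

\begin{lem}\label{lem:deg}
For every $B$ we have $\frac1TM_T\psi\to-\delta$ as $T\to\infty$.
\end{lem}

\begin{proof}
The measure $\nu=\ddc\psi$ is the pull-back of $-c_1(\cE,h)$. By Lemma~\ref{lem:CW}, its density $\kappa$ with respect to the hyperbolic area is an integrable function on $C$ with mean $-\delta/\pi$. By mixing, $M_t\kappa\to-\delta/\pi$. In polar coordinates we get
\[
\frac{\overline\nu(t)}{\vol(D_t)}=\frac1{\vol(D_t)}\int_0^tM_\tau\kappa\ \dd\vol(D_\tau)\longrightarrow-\frac\delta\pi,
\]
and \eqref{eq:jensen} gives the result.
\end{proof}

\begin{lem}\label{lem:prox}
For almost every $u$ and every $B$ we have $n^{-2}M_{n^2}m_u\to0$.
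\end{lem}

\begin{proof}
Rescaling $u$ adds a constant to $m_u$, so we may take $u$ in the unit sphere of the norm dual to $|\cdot|_o$. Then $m_u\ge0$. By unitary invariance, the mean of $m_u(z)$ over this sphere is a finite constant $c$ that does not depend on $z$. Hence
\[
\int\sum_{n\ge1}n^{-2}M^B_{n^2}m_u\dd u=c\sum_{n\ge1}n^{-2}<\infty,
\]
and the terms of the series tend to zero for almost every $u$. Apply this to the countably many discs $D_j(o)$, $j=1,2,\dots$. Every disc $B$ lies in one of them, and then $M^B_tm_u$ is at most a constant multiple of $M^{D_j(o)}_tm_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For almost every $u$, all zeros of $u\circ s$ are simple. Indeed, a multiple zero is a critical point of the projection to $V^\vee$ of the manifold $\{(z,u):u(s(z))=0\}$, so Sard's theorem applies. Fix such a $u$ for which Lemma~\ref{lem:prox} also holds. Then $\nu=\ddc\log|u\circ s|$ is the counting measure on $s_\cE^{-1}(\ker u)$.

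Let $u(s(x))\ne0$, take $B=D_\eps(x)$, and put $L=\lambda-\delta$. By \eqref{eq:jensen}, \eqref{eq:split} and the three lemmas,
\begin{equation}\label{eq:averaged}
\frac1T\int_0^T\frac{\overline\nu(t)}{\sinh t\cosh t}\dd t\longrightarrow L
\end{equation}
along the sequence $T=n^2$. The integral is nondecreasing in $T$ and $(n+1)^2/n^2\to1$, so \eqref{eq:averaged} holds as $T\to\infty$ without restriction.

It remains to remove the average over $B$. For $y\in B$ and $t>\eps$ we have $D_{t-\eps}(y)\subset D_t(x)\subset D_{t+\eps}(y)$. Thus
\[
\overline\nu(t-\eps)\le\nu(D_t(x))\le\overline\nu(t+\eps),
\qquad\text{while}\qquad
\frac{\pi}{\vol(D_t)}\sim\frac{e^{\pm2\eps}}{\sinh(t\pm\eps)\cosh(t\pm\eps)}
\]
as $t\to\infty$. Moreover $\nu(D_t(x))=0$ for small $t$, so a bounded range of $t$ does not affect the limit in \eqref{eq:err}. By \eqref{eq:averaged}, the lower and upper limits of
\[
\frac\pi T\int_0^T\frac{\nu(D_t(x))}{\vol(D_t)}\dd t
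\]
both lie between $e^{-2\eps}L$ and $e^{2\eps}L$. Letting $\eps\to0$ gives $\err^\cE(u)=L$.
\end{proof}

\begin{rem}\label{rem:infinite}
The extension of $\cE$ over the cusps was used only through Lemma~\ref{lem:CW}. For an arbitrary holomorphic subbundle $\cE\subset\cV$, the integral $\int_Cc_1(\cE,h)$ is defined in $[-\infty,\infty)$. If it is finite, Theorem~\ref{thm:main} holds with this integral in place of the parabolic degree. If it is $-\infty$, then mixing applied to the truncations $\min(\kappa,R)$ shows that $M_t\kappa\to+\infty$, and the same proof gives $\err^\cE(u)=+\infty$. So the formula $\err^\cE(u)=\lambda-\delta$ holds for every holomorphic subbundle.
\end{rem}

\end{document}
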